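\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Avoidance couplings of almost full density]{Avoidance couplings of almost full density for random walks on finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. In an \emph{avoidance coupling}, several copies of a random walk on $G$ move one at a time, in a fixed cyclic order, and never meet. We prove that for every $\epsilon>0$ there is a constant $C$ such that $(1-\epsilon)|G|$ walkers can be coupled in this way whenever the steps are uniform on a symmetric generating set of size at least $C\log^2|G|$. Nothing is assumed about the structure of $G$ or the mixing time, and the same holds on every vertex-transitive graph. This is deduced from a criterion for general doubly stochastic chains, which also applies to expanders of logarithmic degree and to non-reversible walks such as the riffle shuffle. The proof runs the law of each trajectory as a measure-valued martingale, and removes the small chance of failure without changing any marginal. We also show that an avoidance coupling on the complete graph that arises by weakly lumping a random walk on the symmetric group has density at most $2/3$.
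\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group and $w$ a probability distribution on $G$. Repeated right multiplication by independent samples from $w$ defines a Markov chain, the \emph{left-invariant random walk} driven by $w$. Crane, Guti\'errez, Russell and Wildon \cite{CGRW} determined when the image of this walk in a coset space is again a Markov chain. There are two classical reasons for an image to be Markov, known as \emph{strong} and \emph{exact} lumping. Their theorem shows that there are many others, and they express the hope that more examples will be found.

Couplings are a natural place to look, because a coupling of $k$ Markov chains is a process with $k$ prescribed Markov images. This is the viewpoint of \cite{CHR}, where the coupled chains must also obey a constraint. Here we study the following constraint, introduced by Angel, Holroyd, Martin, Wilson and Winkler \cite{AHMWW}.

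\begin{definition}\label{defn:avoidance}
Let $P$ be a stochastic matrix on a set $V$ of $n$ \emph{sites}. An \emph{avoidance coupling} of $k$ walkers for $P$ is a process $(X^1_t,\ldots,X^k_t)_{t\ge0}$ such that
\begin{enumerate}[label=(\alph*)]
\item each $(X^i_t)_{t\ge0}$ is a Markov chain with transition matrix $P$;
\item almost surely $X^i_t\ne X^j_t$ and $X^i_{t+1}\ne X^j_t$ for all $t$ and all $i<j$.
\end{enumerate}
Its \emph{density} is $k/n$. It is \emph{stationary} if its law is invariant under time shifts.
\end{definition}

Thus the walkers take turns in the order $1,\ldots,k$, and nobody steps onto an occupied site. When the density is high, most of the steps that $P$ offers a walker are typically blocked. The walker must nevertheless take each of them with the correct probability, given its whole past.

We show that in great generality the trivial bound $k\le n$ is asymptotically attained.

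\subsection{Main results}\label{subsec:main}

\begin{theorem}[Cayley graphs and vertex-transitive graphs]\label{thm:transitive}
For every $\epsilon>0$ there is a constant $C$ with the following property. If a connected vertex-transitive simple graph has $n\ge2$ vertices and degree $d\ge C\log^2n$, then its simple random walk has a stationary avoidance coupling of at least $(1-\epsilon)n$ walkers.

In particular this holds for the left-invariant random walk on any finite group $G$ driven by the uniform distribution on a symmetric generating set $S\subseteq G\setminus\{1\}$ with $|S|\ge C\log^2|G|$.
\end{theorem}

The graph may be very sparse, may have no short cycles, and may take a power of $n$ steps to mix.

Theorem~\ref{thm:transitive} comes from a criterion that needs neither symmetry nor reversibility. Let $P$ be irreducible and doubly stochastic, with zero diagonal. Let $\delta$ be its largest entry. Let $\tau$ be the least positive $t$ such that the rows $P^t(u,\cdot)$ and $P^t(u',\cdot)$ are within $\frac12$ in total variation whenever $u$ and $u'$ lie in the same cyclic class. For $m\ge1$ let $\beta_m$ be the maximum, over all $x,y\in V$, of the two sums
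\begin{equation}\label{eq:beta}
\begin{split}
&\sum_z P(y,z)\,\bigl|P^m(z,x)-P^{m+1}(y,x)\bigr|,\\
&\sum_z P(z,y)\,\bigl|P^m(y,x)-P^{m+1}(z,x)\bigr|,
\end{split}
\end{equation}
and put $\Gamma=\sum_{m\ge1}\beta_m$. Informally, $\Gamma$ bounds the effect that one walker, following any route at all, can have on the density of the others.

\begin{theorem}[General criterion]\label{thm:general}
For every $\epsilon>0$ there is $c>0$ such that, if
\[
\delta\log(n\tau)\le c\qquad\text{and}\qquad\Gamma\le c,
\]
then $P$ has a stationary avoidance coupling of at least $(1-\epsilon)n$ walkers.
\end{theorem}

\begin{corollary}[Rapidly mixing chains]\label{cor:fast}
For every $\epsilon>0$ there is $c>0$ such that, if $\delta(\tau+\log n)\le c$, then for each $h\in[0,1)$ the matrix $hI+(1-h)P$ has a stationary avoidance coupling of at least $(1-\epsilon)n$ walkers.
\end{corollary}

Every irreducible left-invariant walk on a non-trivial group has the form $hI+(1-h)P$, with $h=w(1)$. The corollary also applies to every $d$-regular graph with absolute spectral gap $\lambda$ and $d\ge C\lambda^{-1}\log n$, since then $\tau=O(\lambda^{-1}\log n)$.

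\subsection{Extended example: decks that are never in the same order}\label{subsec:example}

Take $G=\Sym_m$ and let $w$ be the Gilbert--Shannon--Reeds riffle shuffle. It gives the identity probability $(m+1)2^{-m}$ and every other permutation probability at most $2^{-m}$. It mixes in $O(\log m)$ steps \cite{BD}, and deleting the identity from its support does not change this. Corollary~\ref{cor:fast} therefore applies for large $m$. It says that $(1-o(1))\,m!$ dealers, each with a deck, can take turns to shuffle for ever, so that no two decks are ever in the same order and each dealer performs independent riffle shuffles. The same is true for random $3$-cycles, by Theorem~\ref{thm:transitive} applied to the alternating group.

If the dealers could shuffle simultaneously there would be nothing to prove: they could all use the same permutation. The difficulty lies in taking turns. To waste little time, a site vacated by one walker must nearly always be taken by a walker whose turn comes very soon afterwards.

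We arrange this by dividing the walkers into $R$ teams and giving each site a random timetable, which usually offers it to teams $1,2,\ldots,R$ in successive rounds and then leaves it empty for a round. Simply walking on the sites offered would give the wrong law, because a walker's past carries information about the timetables. Instead each walker holds a \emph{plan}, which is a probability distribution for its entire trajectory. Suppose that a timetable is revealed which offers the site $y$ to the walker's team at time $t$ with probability $\pi$. The weight of a trajectory that uses $y$ at time $t$ is multiplied by $1/\pi$ if the offer is made, and by $0$ if not. The mean of the plan is unchanged. Conflicts within a team are settled by a second operation of the same kind. In the end each plan is a point mass whose mean is the law of the random walk.

This procedure fails if too many plans crowd onto one site. Failure is very unlikely in any stretch of time comparable to the mixing time, but over infinite time it is not negligible, and conditioning on success would distort the marginals. The heart of the proof is that failure stays unlikely \emph{given the entire trajectory of any one walker}. The distortion is then uniformly tiny, and can be cancelled exactly in advance.

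\subsection{Why not lump a random walk on a group?}\label{subsec:whynot}

On the complete graph $K_n$, a configuration of $k$ walkers is a left coset of $\Sym_{n-k}$ in $\Sym_n$. One might hope to obtain a dense avoidance coupling by weakly lumping a shuffle to these cosets. By \cite[Theorem~1.11]{CGRW}, the transition matrices that arise in this way from the uniform distribution are those invariant under $\Sym_n$. They cannot reach density $1$.

\begin{proposition}\label{prop:invariant}
Let $n\ge3$. Suppose that the configurations $(X^1_t,\ldots,X^k_t)$ of an avoidance coupling of simple random walks on $K_n$ form a Markov chain whose transition matrix is invariant under $\Sym_n$. Then $k\le 2n/3$.
\end{proposition}

The couplings of Theorem~\ref{thm:general} use memory, and we do not claim that their configurations form a Markov chain. Nor do we treat all regular graphs of large degree: two cliques joined by two edges have $\Gamma$ bounded away from $0$.

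\subsection{Earlier work}\label{subsec:earlier}

\subsubsection*{Complete graphs}
In \cite{AHMWW} there are Markovian avoidance couplings of $(n-1)/2$ walkers on $K_n$ when $n-1$ is a power of $2$, and of $\Omega(n/\log n)$ walkers for all $n$. Feldheim \cite{Feldheim} obtained $\lceil n/4\rceil$ walkers for all $n$, without the Markov property. Bates and Sauermann \cite{BS} proved the upper bound $\lceil n-\log n\rceil$. It is asked in \cite[\S9]{AHMWW} whether there is an upper bound $cn$ with $c<1$. The special case $d=n-1$ of Theorem~\ref{thm:transitive} shows that for general couplings there is none.

\subsubsection*{Other graphs}
Linearly many walkers can be kept apart on a cycle by moving them all in the same direction \cite{AHMWW}. The general existence results of Infeld \cite{Infeld} and of Bates and Podder \cite{BP} concern two walkers. For example, \cite{BP} couples two walkers on every square-free graph of minimum degree at least $3$.

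\subsubsection*{Methods}
Random greedy packing with reweighting goes back to the R\"odl nibble \cite{Rodl}; see Kahn \cite{Kahn} for its fractional form. Measure-valued martingales that end at point masses are the localization schemes of Chen and Eldan \cite{CE}. Conditioning on one trajectory is a form of planting, as used for random constraint satisfaction problems. The heat kernel estimate in \S\ref{sec:transitive} adapts the spectral embedding method of Lyons and Oveis Gharan \cite{LO}. The treatment of holding probabilities is the device of `staying in waves' from \cite{AHMWW}.

\subsection{Outline}
\begin{itemize}
\item In \S\ref{sec:background} we collect the facts we need about Markov chains and martingales.
\item In \S\ref{sec:plans} we introduce plans and show how to remove a small chance of failure.
\item In \S\ref{sec:updates} we define the two operations on plans.
\item In \S\ref{sec:epoch} we run these operations for one epoch and prove the deterministic estimates.
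\item In \S\ref{sec:failure} we show that failure is rare given any one trajectory.
\item In \S\ref{sec:proof} we prove Theorem~\ref{thm:general} and Corollary~\ref{cor:fast}.
\item In \S\ref{sec:transitive} we prove Theorem~\ref{thm:transitive}, and in \S\ref{sec:invariant} we prove Proposition~\ref{prop:invariant}.
\end{itemize}

\section{Background from Markov chain theory}\label{sec:background}

Let $P$ be as in \S\ref{subsec:main}, and let $p$ be its period. Since $P$ is doubly stochastic, each cyclic class has $n/p\ge1/\delta$ sites, and $P$ carries the uniform distribution on one class to the uniform distribution on the next. Every entry of $P^m$ is at most $\delta$ for $m\ge1$. The usual coupling argument (see \cite[Chapter~4]{LP}) shows that two rows of $P^t$ indexed by the same class are within $2^{-\lfloor t/\tau\rfloor}$ in total variation. Hence
\begin{equation}\label{eq:mixing}
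P^t(u,x)\le p/n+2^{-\lfloor t/\tau\rfloor}.
\end{equation}

\begin{lemma}\label{lemma:Gamma}
We have $\Gamma\le2\delta\tau$.
\end{lemma}

\begin{proof}
Each difference in \eqref{eq:beta} that has non-zero coefficient is an average of differences $P^m(u,x)-P^m(u',x)$ with $u,u'$ in the same class. Conditioning on the last step bounds these by $\delta\,2^{-\lfloor(m-1)/\tau\rfloor}$. Now sum over $m$.
\end{proof}

\begin{lemma}\label{lemma:stationary}
If $P$ has an avoidance coupling of $k$ walkers then, for each $h\in[0,1)$, the matrix $hI+(1-h)P$ has a stationary one.
\end{lemma}

\begin{proof}
Take a weak limit point of the averages of the time shifts of the coupling. It is stationary, and both conditions of Definition~\ref{defn:avoidance} pass to the limit. Now decide independently in each round, with probability $h$, that every walker stays still; otherwise perform the next round of the coupling.
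\end{proof}

We use Freedman's inequality \cite{Freedman} in the following form. Let $M$ be a martingale with $M_0=0$, whose increments are at most $\alpha$ in absolute value and whose conditional variances sum to at most $\sigma^2$. Then, for $a>0$,
\begin{equation}\label{eq:Freedman}
\P\bigl[\max_r M_r\ge a\bigr]\le\exp\Bigl(-\frac{a^2}{2(\sigma^2+\alpha a)}\Bigr).
\end{equation}

\section{Plans, updates and planting}\label{sec:plans}

Give each walker $j$ a starting site. A \emph{path} is a sequence $\omega=(\omega_0,\omega_1,\ldots)$ all of whose steps have positive probability. A \emph{plan} for $j$ is a probability measure $\mu_j$ on paths which has a density, depending on finitely many coordinates, with respect to the law of the chain started at the given site.

\begin{definition}\label{defn:update}
An \emph{update} of the plans $(\mu_j)$ consists of a random outcome $o$, with a finitely supported law $\lambda$, and multipliers $\xi_j(o,\omega)\ge0$ such that
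\[
\sum_o\lambda(o)\xi_j(o,\omega)=1\quad\text{and}\quad\int\xi_j(o,\omega)\,d\mu_j(\omega)=1
\]
for all $\omega$ in the support of $\mu_j$ and all $o$, respectively. The new plans are $\xi_j(o,\cdot)\mu_j$.
\end{definition}

A \emph{run} is a bounded sequence of updates, each chosen in the light of the earlier outcomes, which ends in \emph{success} or \emph{failure}. During a run every plan is a martingale.

Fix a walker $\ell$ and a path $\omega^*$ in the support of its initial plan. The \emph{planted law} $\P^{\ell,\omega^*}$ of the run is obtained by drawing each outcome from the probability distribution $\lambda(o)\xi_\ell(o,\omega^*)$ in place of $\lambda(o)$. If the run starts from plans $\nu_j$ and ends with plans $\mu_j'$, then multiplying the multipliers together gives
\begin{equation}\label{eq:planting}
\E\bigl[\one_{\mathrm{success}}\,\mu'_j\bigr]=(1-e_j)\,\nu_j,\qquad\text{where } e_j(\omega)=\P^{j,\omega}[\mathrm{failure}].
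\end{equation}

Fix a time $h$ and $0<\eta\le\frac12$. A \emph{tilt} of $(\mu_j)$ is a family of plans $\nu_j=(1+\theta_j)\mu_j$, where $|\theta_j|\le\eta$ and $\theta_j$ depends only on the times up to $h$.

\begin{lemma}[Removing failure]\label{lemma:removal}
Suppose that from every tilt of $(\mu_j)$ there is a run, with multipliers depending only on the times up to $h$, which fails with probability at most $\eta/4$ under every planted law. Then there is a probability distribution on the successful outcomes of these runs under which the final plan of each walker $j$ has mean exactly $\mu_j$.
\end{lemma}

\begin{proof}
Consider a tilt $(1+\theta_j)\mu_j$ with $|\theta_j|\le\eta/2$. Then $(1+2\theta_j)\mu_j$ is also a tilt. Let $s$ be the probability that its run succeeds. By \eqref{eq:planting} we have $s\ge1-\eta/4$. Define $\theta_j'$ by
\begin{equation}\label{eq:retry}
(1+\theta_j)\mu_j=\tfrac12(1-e_j)(1+2\theta_j)\mu_j+\bigl(1-\tfrac s2\bigr)(1+\theta'_j)\mu_j .
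\end{equation}
The first term on the right has mass $s/2$, so $(1+\theta_j')\mu_j$ is a probability measure. Explicitly,
\[
1+\theta_j'=\frac{1+e_j(1+2\theta_j)}{2-s},
\]
and so $|\theta_j'|\le\eta/2$. Moreover $\theta'_j$ depends only on the times up to $h$.

Start with $\theta=0$. With probability $\frac12$ perform the run from $(1+2\theta_j)\mu_j$, and accept its result if it succeeds. If nothing is accepted, begin again with $\theta'$ in place of $\theta$. Each attempt is accepted with probability at least $\frac14$, so the procedure stops almost surely. Iterating \eqref{eq:retry} shows that the accepted plans have mean $\mu_j$.
\end{proof}

\section{Colours and commitments}\label{sec:updates}

From here to the end of \S\ref{sec:proof} we fix $0<\epsilon<1/100$ and prove Theorem~\ref{thm:general} with $11\epsilon$ in place of $\epsilon$. The letter $C$ denotes positive constants depending only on $\epsilon$. We assume that $c$, and hence $\delta$, is sufficiently small in terms of $\epsilon$.

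Let $R$ be the least even integer with $R\ge1/\epsilon$, and put $\rho=(1-10\epsilon)/R$. There are $R$ \emph{teams}, which move in the order $1,\ldots,R$. Each team has $\lfloor\rho n/p\rfloor$ walkers starting in each cyclic class, and they move in some fixed order. The number of walkers is at least $(1-10\epsilon)n-Rp\ge(1-11\epsilon)n$.

Each pair $(y,t)$ of a site and a time $t\ge1$ will receive a \emph{colour} in $\{0,1,\ldots,R\}$, subject to the rule
\begin{equation}\label{eq:rule}
\text{if $(y,t)$ and $(y,t+1)$ have non-zero colours, the second is larger.}
\end{equation}
Team $\gamma$ will use only pairs of colour $\gamma$, and no two of its members will use the same pair. By \eqref{eq:rule}, this gives condition (b) of Definition~\ref{defn:avoidance} for $t\ge1$.

Let $I_b=\{(b-1)R+1,\ldots,bR\}$. A walker is \emph{committed} up to time $t$ once its plan is concentrated on a single sequence $(\omega_0,\ldots,\omega_t)$. The construction proceeds in \emph{stages} $b=1,2,\ldots$. When stage $b$ begins, all walkers are committed up to time $(b-1)R$. The stage consists of a \emph{colour pass}, followed by a \emph{commitment pass} for each time in $I_b$ in increasing order.

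\subsection{Colour updates}\label{subsec:colour}

When stage $b$ begins, each site $y$ is coloured up to a \emph{cut time} $s\in I_b$, at which its colour is $0$. (For $b=1$ we take $s=0$.) The colour pass has one update for each site $y$, whose outcome is chosen as follows.

Choose the next cut time $s'$ uniformly from $I_{b+1}$ and give $(y,s')$ colour $0$. With probability $1-\epsilon$, give each time $t\in(s,s')$ the colour $t+\phi$ modulo $R+1$, for a single uniformly random residue $\phi$. With probability $\epsilon$, choose a uniformly random team and a uniformly random subset of $(s,s')$ with no two consecutive elements. Give this subset the colour of the team, and the remaining times colour $0$. In both cases \eqref{eq:rule} holds.

For a path $\omega$ of a walker $j$ in team $\gamma$, let $A$ be the set of times in $(s,(b+1)R]$ at which $\omega$ is at $y$. Let $\mathcal C$ be the event that every time in $A\cap(s,s')$ receives colour $\gamma$. Put
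\[
\zeta=\frac{\one[s'\notin A]}{\P[s'\notin A]}\cdot\frac{\one_{\mathcal C}}{\P[\,\mathcal C\mid s'\,]} .
\]
Since $P$ has zero diagonal, $A$ has no two consecutive elements. The denominators are therefore at least $\frac12$ and $\epsilon R^{-1}4^{-R}$ respectively. Thus $\zeta$ has mean $1$, takes values in $\{0\}\cup[1,C]$, and equals $1$ if $A$ is empty. If $\zeta$ vanishes for $A$ then it vanishes for every superset of $A$. The multiplier is
\[
\xi_j=\begin{cases}\zeta&\text{if }A\ne\varnothing,\\ 1+\alpha_j&\text{if }A=\varnothing,\end{cases}
\qquad\text{where}\quad
\alpha_j=\frac{\int(1-\zeta)\,d\mu_j}{\mu_j(A=\varnothing)} .
\]
When $\mu_j(A\ne\varnothing)$ is small, as it always will be, this is an update and
\begin{equation}\label{eq:alpha}
|\alpha_j|\le C\mu_j(A\ne\varnothing).
\end{equation}

Let $W_\gamma(y,t)$ be the product of the values of $\zeta$, over the updates made so far at $y$, for a path of team $\gamma$ that visits $y$ only at time $t$. This is a martingale with initial value $1$, and for $t\in I_b$ it changes only in stages $b-1$ and $b$. It acquires at most one factor from a cut time and one from a colour. Hence it is either $0$ or satisfies
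\begin{equation}\label{eq:W}
1\le W_\gamma(y,t)\le\frac{R+1}{(1-\epsilon)(1-1/R)}\le(1+4\epsilon)R .
\end{equation}

\subsection{Commitment updates}\label{subsec:commit}

Suppose that all walkers are committed up to time $t$. The commitment pass for time $t+1$ has one update for each walker $i$, in order. Write $q_j$ for the current law of $\omega_{t+1}$ under $\mu_j$. The outcome of the update for $i$ is a site $v$ with law $q_i$, and $\mu_i$ is conditioned on $\omega_{t+1}=v$.

For each later walker $j$ in the same team, put
\[
a_{ij}(y)=\frac{q_j(y)}{1-q_i(y)-q_j(y)},\qquad b_{ij}(y)=\frac{q_i(y)}{1-q_i(y)-q_j(y)},
\]
and $S_{ij}=\sum_yq_i(y)a_{ij}(y)=\sum_yq_j(y)b_{ij}(y)$. The multiplier for $j$ is $r_{ij}(v,\omega_{t+1})$, where
\begin{equation}\label{eq:r}
r_{ij}(v,y)=\one[v\ne y]\,\frac{1+a_{ij}(v)+b_{ij}(y)}{1+S_{ij}} .
\end{equation}
All other plans are unchanged. The values of $q_i$ and $q_j$ will always be small. We have
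\begin{equation}\label{eq:diag}
q_j(1+a_{ij}+b_{ij})=a_{ij},\qquad q_i(1+a_{ij}+b_{ij})=b_{ij}.
\end{equation}
It follows that $\sum_vq_i(v)r_{ij}(v,y)=1$ and $\sum_yq_j(y)r_{ij}(v,y)=1$, so this is an update. After it, no later member of the team can take the site $v$.

Within a pass, we write $q_i^*$ for the law $q_i$ at the moment of $i$'s own update, and $v_i$ for the outcome of that update.

\section{One epoch of the construction}\label{sec:epoch}

Let $T$ be the least multiple of $R$ with $T\ge2R+\tau(1+\log_2(n/\epsilon))$. An \emph{epoch} consists of $T/R$ consecutive stages. Put $\eta=(nT)^{-2}$, and note that $\eta\le\delta$. Let $\kappa>0$ be a small constant depending only on $\epsilon$, fixed in the proof of Lemma~\ref{lemma:local}.

We monitor three families of martingales:
\begin{align*}
\Sigma_\gamma(u,t)&=\sum_yP(u,y)W_\gamma(y,t),\\
Y_j&=\sum_i\bigl(a_{ij}(v_i)-S_{ij}\bigr),\\
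\Psi_\gamma(x,N)&=\sum_{j\in\gamma}\int P(\omega_{N-1},x)\,d\mu_j(\omega).
\end{align*}
There is one $Y_j$ for each walker and each commitment pass. Its sum is over the team-mates $i<j$ who have had their update in that pass. The quantity $\Psi_\gamma(x,N)$ forecasts the demand of team $\gamma$ for the site $x$ at time $N$.

Write $\P_u$ and $\E_u$ for the chain started from the site $u$. We also use them for the chain that continues a committed path ending at $u$.

\begin{definition}\label{defn:good}
Let $t_0$ be a multiple of $T$. The state of the construction after stage $t_0/R$ is \emph{good} if the following hold.
\begin{enumerate}[label=(G\arabic*)]
\item At each time up to $t_0$, the members of each team are at distinct sites.
\item If walker $j$ is at $u$ at time $t_0$, then $d\mu_j/d\P_u$ is proportional to $\Xi e^{\varphi}$. Here $\Xi$ is the product of the factors $\zeta$ from stage $t_0/R$, and $\varphi$ depends only on the times up to $t_0+R$ and satisfies $|\varphi|\le\kappa$.
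\item $|\Sigma_\gamma(u,t)-1|\le\kappa$ for all $\gamma$, $u$ and $t_0<t\le t_0+R$.
\item $\Psi_\gamma(x,N)\le(1+2\epsilon)\rho$ for all $\gamma$, $x$ and $t_0<N\le t_0+T$.
\end{enumerate}
For $t_0=0$ we read $\Xi$ as $1$.
\end{definition}

Given a good state, take any tilt of its plans, with $h=t_0+T+R$, and run the next epoch. The run stops and \emph{fails} as soon as one of the following occurs:
\begin{enumerate}[label=(F\arabic*)]
\item some $\Sigma_\gamma(u,t)$ differs from its value in the good state by more than $\kappa$;
\item some $Y_j$ exceeds $\epsilon/4$;
\item some $\Psi_\gamma(x,N)$, with $t_0<N\le t_0+2T$, exceeds its value in the good state by more than $\epsilon\rho$.
\end{enumerate}
Otherwise it succeeds. The next lemma shows in particular that all the updates are well defined.

\begin{lemma}\label{lemma:local}
Consider the moment just before an update, in a run that has not failed. Let $t$ be the last time up to which all walkers are committed, and let $u_j$ be the position of $j$ at time $t$.
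\begin{enumerate}[label=\textup{(\roman*)}]
\item If $j$ has not had its commitment update for time $t+1$, then $\mu_j\le C\,\P_{u_j}$.
\item In a commitment pass, $\sum_iq_i^*(y)\le C$ for every site $y$, and $\sum_{i<j}S_{ij}\le C$ for every walker $j$. The sums are over the members of one team, up to and including the walker about to be updated.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of updates. Let $b$ be the current stage.

\smallskip\noindent\emph{Step 1: the form of the plans.}
Suppose that we are in the colour pass or at the start of a commitment pass. Multipliers that depend only on committed times are constants. Up to a constant, the multiplier of a colour update is $\zeta(1+\alpha_j)^{-\one[A\ne\varnothing]}$. By \eqref{eq:alpha} and the inductive hypothesis, $|\alpha_j|\le C\delta$. In each stage, $A$ is non-empty for at most $2R$ sites. Therefore $d\mu_j/d\P_{u_j}$ is proportional to $\Xi e^\varphi$, where $\Xi$ is the product of the factors $\zeta$ from stages $b-1$ and $b$, and $|\varphi|\le\kappa+2\eta+C\delta\le2\kappa$.

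\smallskip\noindent\emph{Step 2: densities and loads.}
Let $\Xi_0$ be the value of $\Xi$ computed from the committed visits alone. It is non-zero, because $\Xi$ is non-zero on some continuation. So $\Xi_0\ge1$ and $\Xi/\Xi_0\le C$.

Call a site \emph{recent} if $j$ visited it at a time in $((b-2)R,t]$. Call a continuation \emph{fresh} if the sites it visits at times in $(t,(b+1)R]$ are distinct and not recent. A continuation is fresh except with $\P_{u_j}$-probability at most $9R^2\delta$, and this remains true given any first step to a site that is not recent. If $j$ is in team $\gamma$, then on fresh continuations
\[
\Xi/\Xi_0=\prod_{s=t+1}^{(b+1)R}W_\gamma(\omega_s,s).
\]
By (G3) and the absence of (F1), every $\Sigma_\gamma(u,s)$ with $s>t$ is within $2\kappa$ of $1$. By the Markov property, the $\P_{u_j}$-mean of the product lies between $(1-2\kappa)^{2R}$ and $(1+2\kappa)^{2R}$. Hence, for small $\kappa$,
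\[
\E_{u_j}\bigl[e^\varphi\,\Xi/\Xi_0\bigr]=1+O(R\kappa)+O(C\delta),
\]
with absolute constants in the $O$-terms. This proves (i) at the moments considered.

Now let $y$ be a site that is not recent, and condition on $\omega_{t+1}=y$. If $W_\gamma(y,t+1)=0$ then $\Xi=0$. Otherwise $W_\gamma(y,t+1)\ge1$, and the same calculation bounds the conditional mean by $(1+O(R\kappa)+O(C\delta))W_\gamma(y,t+1)$. We may therefore fix $\kappa$ so that, for small $\delta$,
\[
q_j(y)\le(1+\epsilon)P(u_j,y)W_\gamma(y,t+1).
\]

Write $q_j^0$ for $q_j$ at the start of the commitment pass for time $t+1$. At that moment $\sum_{j\in\gamma}P(u_j,y)=\Psi_\gamma(y,t+1)$, which is at most $(1+3\epsilon)\rho$ by (G4) and the absence of (F3). A site is recent for at most $2R$ members of the team, and each of these has $q_j^0(y)\le C\delta$. Using \eqref{eq:W} we obtain
\begin{equation}\label{eq:load}
\sum_{j\in\gamma}q_j^0(y)\le(1+\epsilon)(1+4\epsilon)(1+3\epsilon)(1-10\epsilon)+C\delta\le1-\epsilon .
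\end{equation}

\smallskip\noindent\emph{Step 3: the commitment pass.}
Fix a team, and let $H(y)$ be the sum of $q_i^*(y)$ over its members updated so far. We claim that, for each member $j$ not yet updated,
\begin{equation}\label{eq:hazard}
q_j(y)\le q_j^0(y)\,e^{H(y)+\epsilon/2},\qquad\text{and}\qquad e^{-H(y)}\ge\epsilon/3 .
\end{equation}
Suppose that this held before each update so far. The update for $i$ lowers $e^{-H(y)}$ by at most $e^{-H(y)}q_i^*(y)\le e^{\epsilon/2}q_i^0(y)$. By \eqref{eq:load}, $e^{-H(y)}\ge1-e^{\epsilon/2}(1-\epsilon)\ge\epsilon/3$, which is the second inequality. This calculation does not involve the outcome of the latest update.

So far we have had $q_j\le(4/\epsilon)q^0_j\le C\delta$. Hence $b_{ij}(y)\le(1+C\delta)q_i^*(y)$ and $S_{ij}\le C\delta$, and
\[
\sum_iS_{ij}\le C\sum_yq_j^0(y)H(y)\le C .
\]
By \eqref{eq:r}, $\log r_{ij}(v_i,y)\le a_{ij}(v_i)-S_{ij}+b_{ij}(y)+S_{ij}^2$. The product of the multipliers applied to $q_j(y)$ is therefore at most $\exp(Y_j+H(y)+C\delta)$. In the absence of (F2) this gives the first inequality in \eqref{eq:hazard}.

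We have proved (ii). The product of the multipliers is at most $4/\epsilon$, so (i) holds throughout the pass.
\end{proof}

\begin{lemma}\label{lemma:good}
A successful run ends in a good state.
\end{lemma}

\begin{proof}
Condition (G1) holds by \eqref{eq:r}. For (G2), the only factors that still depend on uncommitted times are the tilt and the multipliers of the last colour pass. As in Step~1, these give $|\varphi|\le2\eta+C\delta\le\kappa$. The sums in the new condition (G3) were equal to $1$ when the epoch began, so (G3) holds because (F1) did not occur.

Let $t_0+T<N\le t_0+2T$. In the good state at time $t_0$, every plan follows $P$ from time $t_0+R$ onwards. Only $\lfloor\rho n/p\rfloor$ members of a team can be in the class of $x$ at time $N$. By \eqref{eq:mixing} and the choice of $T$, each contributes at most $(1+\epsilon)p/n$ to $\Psi_\gamma(x,N)$. So $\Psi_\gamma(x,N)$ was at most $(1+\epsilon)\rho$, and (G4) holds because (F3) did not occur.
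\end{proof}

\section{Failure is rare under every planted law}\label{sec:failure}

\subsection{Fluctuations of the forecast}

Fix a site $x$ and a time $N$. For $s\le N-1$ put $f_s=P^{N-s}(\cdot,x)$. Then $0\le f_s\le\delta$, and $f_s(\omega_s)$ is a martingale for the chain. Write $\|\cdot\|$ for the Euclidean norm. The norm $\|f_s\|$ is non-decreasing in $s$, and $\|f_{N-1}\|^2\le\delta$.

Consider a pass in stage $b$ that begins with all walkers committed up to time $t<N-1$. Put $e=\min((b+1)R,N-1)$ and
\[
\Lambda=|f_e(\omega_e)-f_t(\omega_t)|,\qquad\mathcal E=\|f_e\|^2-\|f_t\|^2,\qquad B=\sum_{r=t+1}^e\beta_{N-r}.
\]
Let $\mathcal V_y$ be the event that $\omega$ visits $y$ at a time in $(t,t+2R]$. With the chain started at time $t$, define
\[
D(y)=\sum_{u\in V}\E_u\bigl[\one_{\mathcal V_y}(\Lambda+\E_u\Lambda)\bigr].
\]

\begin{lemma}\label{lemma:D}
For all $u$ and $y$ we have $\E_u\Lambda\le B$ and $D(y)\le4R\min(B,\delta)$. Moreover
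\[
\sum_u\E_u\Lambda^2=\mathcal E\qquad\text{and}\qquad\sum_yD(y)^2\le16R^2\mathcal E .
\]
The sum of $\mathcal E$ over all passes is at most $C\delta$, and the sum of $B$ is at most $C\Gamma$.
\end{lemma}

\begin{proof}
Put $\Delta_r=|f_r(\omega_r)-f_{r-1}(\omega_{r-1})|$, so that $\Lambda\le\sum_{r=t+1}^e\Delta_r$. For the stationary chain, the two sums in \eqref{eq:beta} give
\[
\E[\Delta_r\mid\omega_{r-1}]\le\beta_{N-r}\qquad\text{and}\qquad\E[\Delta_r\mid\omega_r]\le\beta_{N-r}.
\]
By the Markov property, forwards or backwards, $\E[\Lambda\mid\omega_s=y]\le B$ for every $s$ and $y$. In particular $\E_u\Lambda\le B$. Since $P$ is doubly stochastic,
\[
\sum_u\E_u[\one[\omega_s=y]\,\Lambda]=\E[\Lambda\mid\omega_s=y]\qquad\text{and}\qquad\sum_u\P_u(\mathcal V_y)\le2R.
\]
Together with $\Lambda\le\delta$, this gives the bound on $D(y)$.

Next, $\E_u\Lambda^2=\E_uf_e(\omega_e)^2-f_t(u)^2$, and these sum to $\mathcal E$. By Cauchy--Schwarz,
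\[
D(y)^2\le2R\sum_u\E_u\bigl[\one_{\mathcal V_y}(\Lambda+\E_u\Lambda)^2\bigr].
\]
At most $2R$ of the events $\mathcal V_y$ occur, so summing over $y$ gives at most $16R^2\mathcal E$.

Finally, each time lies in $(t,e]$ for at most $2(R+1)$ passes. The sum of $B$ is therefore at most $2(R+1)\Gamma$, and the sum of $\mathcal E$ is at most $2(R+1)\|f_{N-1}\|^2$ by telescoping.
\end{proof}

\subsection{The planted estimate}

\begin{proposition}\label{prop:failure}
If $c$ is sufficiently small then, from any tilt of any good state, the run fails with probability at most $\eta/4$ under every planted law.
\end{proposition}

\begin{proof}
Plant the path $\omega^*$ for the walker $\ell$. The \emph{drift} of a quantity at an update is the conditional mean of its increment under the planted law. For each monitored quantity, after a small modification in the case of $\Psi$, we show that up to the end of the run
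\begin{enumerate}[label=(\alph*)]
\item its increments are at most $C\delta$ in absolute value;
\item their conditional variances under the planted law sum to at most $C\delta$;
\item the absolute values of its drifts sum to at most $C(\delta+\Gamma)$.
\end{enumerate}
We use Lemma~\ref{lemma:local}, and the fact that the sites $u_j$ of one team are distinct, without further comment.

\smallskip\noindent\emph{Step 1: how planting changes the outcomes.}
In the colour update at $y$, \eqref{eq:alpha} gives
\begin{equation}\label{eq:colourDensity}
|\xi_j(o,\omega)-1|\le C\bigl(\one_{\mathcal V_y}(\omega)+\P_{u_j}(\mathcal V_y)\bigr).
\end{equation}
The right side sums to at most $C$ over $y$. Taking $j=\ell$ and $\omega=\omega^*$, we deduce the following.
\begin{equation}\label{eq:colourDrift}
\parbox{0.82\textwidth}{If a martingale has increments at most $\alpha$ in absolute value during a colour pass, then its absolute drifts in that pass sum to at most $C\alpha$.}
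\end{equation}

In a commitment pass put $y^*=\omega^*_{t+1}$. The outcome of $\ell$'s own update is $y^*$. For an earlier team-mate $i$, the outcome has density $r_{i\ell}(v,y^*)\le2$ with respect to $q_i^*$, and \eqref{eq:r} gives
\begin{equation}\label{eq:commitDensity}
|r_{i\ell}(v,y^*)-1|\le\one[v=y^*]+CP(u_\ell,v)+\sigma_i,
\end{equation}
where $\sigma_i=2q_i^*(y^*)+S_{i\ell}$. Note that $\sum_i\sigma_i\le C$. The other commitment updates keep their original laws.

\smallskip\noindent\emph{Step 2: the quantities $\Sigma$ and $Y$.}
The sum $\Sigma_\gamma(u,t)$ changes in at most two colour passes, by at most $CP(u,y)$ in the update at $y$. Since $\sum_yP(u,y)^2\le\delta$, this gives (a) and (b), and \eqref{eq:colourDrift} gives (c).

The increments of $Y_j$ are at most $C\delta$. Under the original law, the increment at $i$'s update has second moment at most $C\delta S_{ij}$. Planting at most doubles this, except at $\ell$'s own update, where the variance is $0$. This gives (a) and (b). By \eqref{eq:commitDensity},
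\[
\sum_{i<\ell}\sum_vq_i^*(v)\,|r_{i\ell}(v,y^*)-1|\le C.
\]
So the absolute drifts, including the one at $\ell$'s own update, sum to at most $C\delta$.

\smallskip\noindent\emph{Step 3: a modification of $\Psi$.}
Fix $\gamma$, $x$ and $N$. Nothing changes once time $N-1$ is committed. Before that, in stage $b$, we replace $\Psi_\gamma(x,N)$ by
\[
\widetilde\Psi=\sum_{j\in\gamma,\ j\ne\ell}\int f_e(\omega_e)\,d\mu_j .
\]
The omitted walker contributes between $0$ and $\delta$ to $\Psi_\gamma(x,N)$. After time $(b+1)R$ every plan follows $P$, apart from the tilt. So replacing $f_{N-1}(\omega_{N-1})$ by $f_e(\omega_e)$ changes the sum by at most $3\eta n$. It follows that the jumps of $\widetilde\Psi$ between stages, together with the effect of the initial tilt, total at most $C\eta nT\le C\delta$. It therefore suffices to prove (a), (b) and (c) for the increments of $\widetilde\Psi$ at updates. Multipliers integrate to $1$, so in computing these increments we may replace $f_e(\omega_e)$ by $f_e(\omega_e)-f_t(u_j)$.

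\smallskip\noindent\emph{Step 4: colour updates.}
By \eqref{eq:colourDensity}, the update at $y$ changes $\widetilde\Psi$ by at most
\[
C\sum_{j\in\gamma}\E_{u_j}\bigl[(\one_{\mathcal V_y}+\P_{u_j}(\mathcal V_y))\Lambda\bigr]\le CD(y).
\]
By Lemma~\ref{lemma:D} and \eqref{eq:colourDrift}, the increments in the pass are at most $C\delta$, their squares sum to at most $C\mathcal E$, and the absolute drifts sum to at most $CB$.

\smallskip\noindent\emph{Step 5: commitment updates.}
Only updates of members of team $\gamma$ matter. For $j\ne\ell$, let $h_j(y)$ be the mean of $f_e(\omega_e)-f_t(u_j)$ under $\mu_j$ given $\omega_{t+1}=y$. Put $h_\ell=0$ and $\bar h_j=\sum_yq_j(y)h_j(y)$. By Jensen's inequality, up to the time of $j$'s update we have
\begin{equation}\label{eq:h}
q_j(y)|h_j(y)|^m\le C\,\E_{u_j}\bigl[\one[\omega_{t+1}=y]\,\Lambda^m\bigr]\qquad(m=1,2).
\end{equation}
From \eqref{eq:r} and \eqref{eq:diag},
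\[
\sum_yq_j(y)r_{ij}(v,y)h_j(y)=\frac{a_{ij}(v)\,(\bar h_j-h_j(v))}{1+S_{ij}}+(\text{a term independent of }v).
\]
The increment of $\widetilde\Psi$ at $i$'s update has mean zero when $v$ has law $q^*_i$. It is therefore $\psi_i(v)-\sum_yq_i^*(y)\psi_i(y)$, where
\[
\psi_i(v)=h_i(v)+\sum_{j\in\gamma,\ j>i}\frac{a_{ij}(v)\,(\bar h_j-h_j(v))}{1+S_{ij}} .
\]
We have $a_{ij}(v)\le2q_j(v)\le CP(u_j,v)$. Hence \eqref{eq:h} gives
\[
|\psi_i(v)|\le|h_i(v)|+CD(v)\le C\delta.
\]
Combining this with \eqref{eq:h}, Lemma~\ref{lemma:D} and the bound $\sum_iq_i^*(v)\le C$, we obtain
\begin{align}
\sum_i\sum_vq_i^*(v)\psi_i(v)^2&\le C\mathcal E,\label{eq:var}\\
\sum_iq_i^*(v)|\psi_i(v)|&\le CD(v)\le CB\quad\text{for each }v,\label{eq:column}\\
\sum_vq_i^*(v)|\psi_i(v)|&\le CB\quad\text{for each }i.\label{eq:row}
\end{align}
By \eqref{eq:var} and Step~1, the conditional variances in the pass sum to at most $C\mathcal E$.

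There is no drift unless $\ell$ is in team $\gamma$. In that case, the drift at the update of an earlier team-mate $i$ is
\[
\sum_vq_i^*(v)\bigl(r_{i\ell}(v,y^*)-1\bigr)\psi_i(v).
\]
Apply \eqref{eq:commitDensity} and sum over $i$. The first two terms of \eqref{eq:commitDensity} contribute at most $CB$ by \eqref{eq:column}, and the third contributes at most $CB$ by \eqref{eq:row}. At $\ell$'s own update the increment is at most $C\max_vD(v)\le CB$, because $h_\ell=0$. So the absolute drifts in the pass sum to at most $CB$.

Summing Steps~4 and~5 over the passes, using Lemma~\ref{lemma:D}, proves (a), (b) and (c) for $\widetilde\Psi$.

\smallskip\noindent\emph{Step 6: conclusion.}
The thresholds $\kappa$, $\epsilon/4$ and $\epsilon\rho$ depend only on $\epsilon$. For small $c$, the drifts and the errors in Step~3 use up at most half of each threshold. Subtract the drifts and apply \eqref{eq:Freedman}, in both directions for $\Sigma$. Each monitored quantity causes failure with probability at most $2\exp(-1/(C\delta))$. There are at most $CnT$ quantities that can change, and $\log(nT)\le C\log(n\tau)\le Cc/\delta$. For small $c$ the total probability is at most $(nT)^{-2}/4$.
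\end{proof}

\section{Proof of the general criterion}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We first find a good state at time $0$. For each team, choose a uniformly random set of $\lfloor\rho n/p\rfloor$ starting sites in each cyclic class. Let each plan be the law of the chain from its starting site. Then (G1), (G2) and (G3) hold.

The forecast $\Psi_\gamma(x,N)=\sum_{j\in\gamma}P^N(u_j,x)$ is a sum of terms in $[0,\delta]$, sampled without replacement from one class, and has mean at most $\rho$. Chernoff's bound applies to such sums \cite[Theorem~4]{Hoeffding}. So the forecast exceeds $(1+2\epsilon)\rho$ with probability at most $\exp(-\epsilon^2\rho/\delta)$. There are $RnT$ forecasts to consider, so for small $c$ some choice of starting sites satisfies (G4). Fix such a choice.

Now suppose given a good state at time $t_0$. By Proposition~\ref{prop:failure}, Lemma~\ref{lemma:removal} and Lemma~\ref{lemma:good}, there is a random good state at time $t_0+T$ which extends its colours and committed paths, and whose plans have the given plans as their means. Repeating this for ever commits each walker $j$ to an infinite path $X^j$.

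At the end of each epoch, the mean of the plan of $j$ is its initial plan. At time $t_0$ the plan is concentrated on paths beginning $X^j_0,\ldots,X^j_{t_0}$. Hence this initial segment has the law of the chain. Since $t_0$ may be arbitrarily large, $X^j$ is a Markov chain with transition matrix $P$.

When a commitment pass begins, the factors $\zeta$ have removed from every plan all paths that would use the wrong colour at that time. By \eqref{eq:r}, team-mates are at distinct sites. So by \eqref{eq:rule}, the paths $(X^j_t)_{t\ge1}$ form an avoidance coupling of at least $(1-11\epsilon)n$ walkers. Lemma~\ref{lemma:stationary} gives a stationary one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fast}]
We have $\delta\log(n\tau)\le\delta(\tau+\log n)$, and $\Gamma\le2\delta\tau$ by Lemma~\ref{lemma:Gamma}. Apply Theorem~\ref{thm:general} and then Lemma~\ref{lemma:stationary}.
\end{proof}

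\section{Vertex-transitive graphs}\label{sec:transitive}

Let $P$ be the simple random walk on a connected vertex-transitive graph of degree $d$ with $n$ vertices. Then $P$ is symmetric and $\delta=1/d$.

\begin{proposition}\label{prop:transitive}
We have $\Gamma=O(d^{-1/2}\log n)$ and $\tau=O(dn^2\log n)$, with absolute constants.
\end{proposition}

\begin{proof}
Let $Q_m(u,\cdot)$ be $P^m(u,\cdot)$ minus the uniform distribution on the cyclic class that contains its support. The matrices $Q_m$ are symmetric, and satisfy $Q_jQ_l=Q_{j+l}$ and $PQ_j=Q_{j+1}$. Write $Q_j(u)$ for a row. By transitivity,
\[
a_j=\|Q_j(u)\|^2=Q_{2j}(u,u)
\]
does not depend on $u$. We have $a_1\le1/d$. Expanding the squares gives
\begin{equation}\label{eq:energy}
\begin{split}
a_j-a_{j+1}&=\sum_zP(y,z)\,\|Q_j(z)-Q_{j+1}(y)\|^2\\
&=\sum_zP(z,y)\,\|Q_j(y)-Q_{j+1}(z)\|^2 .
\end{split}
\end{equation}
In particular $a_j$ is non-increasing. When $a_j>0$, put $\vartheta_j=(a_j-a_{j+1})/a_j$. Indices with $a_j=0$ contribute nothing below.

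Let $m\in\{2j,2j+1\}$ with $j\ge1$. If $y$ and $z$ are adjacent then
\[
P^m(z,x)-P^{m+1}(y,x)=\bigl\langle Q_j(z)-Q_{j+1}(y),\,Q_{m-j}(x)\bigr\rangle .
\]
By Cauchy--Schwarz and \eqref{eq:energy}, both sums in \eqref{eq:beta} are at most $\sqrt{(a_j-a_{j+1})a_j}$. Also $\beta_1\le1/d$. Thus
\begin{equation}\label{eq:GammaSum}
\Gamma\le\frac1d+2\sum_{j\ge1}a_j\sqrt{\vartheta_j}.
\end{equation}

We claim that, for $j\ge1$,
\begin{equation}\label{eq:theta}
\sqrt{\vartheta_j}\ge\frac{a_j\sqrt d}{24}\qquad\text{and}\qquad\sqrt{\vartheta_j}\ge\frac1{4n\sqrt d}.
\end{equation}
Fix a vertex $x$. Form a connected graph $\mathcal H$ on the cyclic class of $x$ by joining vertices that have a common neighbour. Every closed neighbourhood in $\mathcal H$ has at least $d$ vertices. Each single term of the first sum in \eqref{eq:energy} is at most $a_j-a_{j+1}$. Hence $\|Q_j(y)-Q_j(y')\|\le2\sqrt{d\vartheta_ja_j}$ whenever $y$ and $y'$ are adjacent in $\mathcal H$.

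Let $r\ge0$ be an integer with $2r\sqrt{d\vartheta_j}\le1$. Each $y$ in the $\mathcal H$-ball of radius $r$ about $x$ satisfies
\[
Q_{2j}(x,y)=a_j-\tfrac12\|Q_j(x)-Q_j(y)\|^2\ge a_j/2 .
\]
Since $Q_{2j}(x,y)\le P^{2j}(x,y)$, the ball has at most $2/a_j$ vertices. Since $Q_{2j}(x,\cdot)$ sums to zero over the class, the ball is not the whole class. So $r<n$, which gives the second inequality in \eqref{eq:theta}.

Now take $r$ as large as possible. If $r=0$ then $\sqrt{\vartheta_j}>1/(2\sqrt d)\ge a_j\sqrt d/2$. If $r\ge1$ then $r\ge1/(4\sqrt{d\vartheta_j})$, and there is a geodesic $x=x_0,\ldots,x_{r+1}$ in $\mathcal H$. The closed neighbourhoods of the vertices $x_{3i}$ with $3i\le r-1$ are disjoint and lie in the ball. Thus $rd/3\le2/a_j$, and the first inequality in \eqref{eq:theta} follows.

By \eqref{eq:theta}, the term $a_j\sqrt{\vartheta_j}$ is at most both $24\vartheta_j/\sqrt d$ and $4n\sqrt d\,(a_j-a_{j+1})$. Use the first bound when $a_j\ge n^{-2}$. Since $\vartheta_j\le\min(1,\log(a_j/a_{j+1}))$, these $\vartheta_j$ sum to at most $1+2\log n$. By the second bound, the remaining terms sum to at most $4\sqrt d/n\le4/\sqrt d$. The estimate for $\Gamma$ now follows from \eqref{eq:GammaSum}.

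Finally, \eqref{eq:theta} gives $a_t\le\exp(-(t-1)/(16dn^2))$. The total variation distance of $P^t(u,\cdot)$ from the uniform distribution on its class is at most $\frac12\sqrt{na_t}$. This gives the estimate for $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transitive}]
By Proposition~\ref{prop:transitive} we have $\delta\log(n\tau)=O(d^{-1}\log n)$ and $\Gamma=O(d^{-1/2}\log n)$. If $d\ge C\log^2n$ for a sufficiently large $C$, then both are below the constant $c$ of Theorem~\ref{thm:general}.
\end{proof}

\section{Invariant Markov couplings}\label{sec:invariant}

\begin{proof}[Proof of Proposition~\ref{prop:invariant}]
Clearly $k<n$. Fix a vertex, and record at each time the index of the walker occupying it, or the symbol $\ast$ if it is vacant. By invariance, this record is a Markov chain on $\{1,\ldots,k,\ast\}$. Let $M$ be its transition matrix. For walkers $i$ and $j$ we have $M(i,j)=0$ unless $j>i$, because $K_n$ has no loops and the walkers avoid one another. So every cycle passes through $\ast$.

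Let $\pi_t$ be the probability that this chain, started at $\ast$, first returns to $\ast$ at time $t$. Classifying the cycles of lengths $2$ and $3$ by their visits to $\ast$ gives
\[
\sum_{i=1}^kM^2(i,i)=\pi_2,\qquad\sum_{i=1}^kM^3(i,i)=\pi_1\pi_2+2\pi_3 .
\]
On the other hand, $M^t(i,i)$ is the $t$-step return probability of simple random walk on $K_n$. Therefore
\[
\pi_2=\frac k{n-1},\qquad\pi_1\pi_2+2\pi_3=\pi_2\,\frac{n-2}{n-1}.
\]
It follows that
\[
1\ge\pi_1+\pi_2+\pi_3=\pi_1\Bigl(1-\frac{\pi_2}2\Bigr)+\pi_2\,\frac{3n-4}{2(n-1)}\ge\frac{k(3n-4)}{2(n-1)^2}.
\]
Hence $k\le2(n-1)^2/(3n-4)\le2n/3$.
\end{proof}

\end{document}
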